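\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dbar}{\overline{d}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\head}[1]{\par\medskip\noindent{\sc #1}}

\title[The Bernoulli property for three dimensional flows]{A short proof of the Bernoulli property for equilibrium measures of three dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ledrappier, Lima and Sarig proved that an equilibrium measure of a H\"older potential, for a smooth flow without fixed points on a closed three dimensional manifold, has at most countably many ergodic components of positive entropy, each Bernoulli up to a period. We give a short proof, starting from the same coding. An entropy inequality shows that the joint law of the symbolic past and future is absolutely continuous with respect to a product. A small random time shift then yields the countability, the Pinsker factor, and the very weak Bernoulli property.
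\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection*{Introduction}
The usual way to show that a hyperbolic flow is Bernoulli comes from the work of Ornstein and Weiss on geodesic flows \cite{OW}. One first proves the K property, and then builds almost measure preserving maps along stable leaves to obtain very weak Bernoulli partitions. Ratner carried this out for Gibbs measures of Anosov flows \cite{Rat}, and Pesin for smooth measures of non-uniformly hyperbolic systems \cite{Pes}.

Ledrappier, Lima and Sarig \cite{LLS} treated equilibrium measures of all three dimensional flows with positive speed, after Sarig had treated surface diffeomorphisms \cite{Sar}. They lift the measure to a suspension of a countable Markov shift, using the coding of \cite{LS}, and describe the lift with the Ruelle operator \cite{BS}. If the roof function is arithmetic, they recode the flow with a constant roof. If it is not, they derive the K property from a holonomy group and then run the Ornstein--Weiss construction.

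As far as we know, that proof has not been simplified since. The recent extension to flows with fixed points quotes it \cite{BCLLY}. The two-stage scheme is also followed for rank one geodesic flows \cite{CT}, for diffeomorphisms with local product structure \cite{Ala}, and for SRB measures of flows \cite{LY}. In another direction, Austin relates the Bernoulli property of unique equilibrium measures to differentiability of the pressure \cite{Aus}. Here we keep the coding of \cite{LS} and replace the analysis which follows it by two short arguments.

\subsection*{Basic definitions}
Let $\{T^t\}$ be a $C^1$ flow on a closed smooth Riemannian manifold $M$. Invariant measures are Borel probability measures. The entropies $h_\mu(T^1)$ are uniformly bounded, because $T^1$ is Lipschitz.

\head{Equilibrium measure:} For a continuous $F:M\to\R$, let $P(F)$ be the supremum of $h_\mu(T^1)+\int F\,d\mu$ over invariant measures. An \emph{equilibrium measure} of $F$ is one which attains it.

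\head{Bernoulli up to a period:} A measure preserving flow is \emph{Bernoulli} when its time-one map is. It is \emph{Bernoulli up to a period} when it is either Bernoulli, or isomorphic to the product of a Bernoulli flow with the translation flow on $\R/c\Z$ for some $c>0$.

\head{Quasi-independence:} Two random variables, with values in standard Borel spaces, are \emph{quasi-independent} if their joint law is absolutely continuous with respect to some product of two finite measures.

\head{Weak product structure:} Write $w\in W^{ss}(p)$ if $d(T^tw,T^tp)\to0$ exponentially fast as $t\to+\infty$, and $w\in W^{su}(p)$ if this happens as $t\to-\infty$. An invariant measure $\mu$ has \emph{weak product structure} if some probability space carries random points $x_0,p,q\in M$ and random times $s^-,s^+\in\R$ such that $x_0$ has law $\mu$, the points $p,q$ are quasi-independent, and almost surely
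\[
x_0\in W^{su}(T^{s^-}p)\cap W^{ss}(T^{s^+}q).
\]

\subsection*{Main results}
The first statement is the main theorem of \cite{LLS}.

\begin{thm}\label{main}
Suppose that $\dim M=3$, that $\{T^t\}$ is generated by a $C^{1+\varepsilon}$ vector field $X$ without zeroes, and that $F:M\to\R$ is H\"older continuous. Then $F$ has at most countably many ergodic equilibrium measures with positive entropy, and all of them are Bernoulli up to a period. In particular, the same is true of the ergodic components with positive entropy of any equilibrium measure of $F$.
\end{thm}

We deduce it from the following criterion, which holds in every dimension.

\begin{thm}\label{criterion}
An invariant measure with weak product structure is a finite or countable convex combination of ergodic measures. Those with positive entropy are Bernoulli up to a period.
\end{thm}

The applications in \cite{LLS} to Reeb flows and to the geometric potential are not revisited here.

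\subsection*{Methodology}
The first argument (\S\ref{sec-shift}) compares an equilibrium measure on a Markov shift with the measure obtained by concatenating independent blocks of loops. The variational inequality then bounds the mutual information between past and future, so these are quasi-independent.

The second argument (\S\S\ref{sec-pinsker}--\ref{sec-bernoulli}) deals with the flow direction. The past and the future of a flow share a clock, which prevents them from being quasi-independent. This obstruction disappears if the future is shifted by a small random time $U$. The Pinsker factor is determined both by the past and by the future, so a random point of this factor is quasi-independent of its own translate by $U$. This forces its orbit to have positive measure. Moreover, the shift by $U$ costs little in the $\dbar$--distance, and after the shift the reverse martingale theorem gives the very weak Bernoulli property.

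Thus we need no Ruelle operator, no reduction to one-sided functions, no holonomy group, no dichotomy for the roof function, and no Ornstein--Weiss maps. Apart from the coding, we quote only classical entropy theory and Ornstein theory, which are also used in \cite{LLS}. No result of \cite{LLS} or \cite{BS} is used.

Several ingredients are borrowed. In discrete time, the link between absolute continuity of past and future, the weak Bernoulli property and periodicity goes back to Ledrappier, Bradley and Berbee \cite{Led,Bra,Ber}. Theorem~\ref{criterion} is a continuous time counterpart of that link. Smoothing by a small time shift is familiar from the theory of $\varepsilon$--couplings \cite{Asm,Tho}. That finite mutual information implies absolute continuity is classical \cite{Pin}, and del Junco and Rahe obtained weak Bernoulli partitions from the speed of convergence of entropy \cite{dJR}. Partitions with thin boundaries are used as in \cite{Bow}, and their radii are chosen as in \cite{LSt}. The lifting in \S\ref{sec-main} is the standard one \cite{BR,LS}.

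\bigskip
\noindent{\bf\large Part 1. Past and Future}

\section{Quasi-independence}

We say that $\xi,\xi'$ are quasi-independent \emph{on an event $E$} if the measure $\Prob(E\cap\{(\xi,\xi')\in\cdot\,\})$ is absolutely continuous with respect to a product of finite measures. This property passes to smaller events, and to any probability $\Prob'\ll\Prob$.

\begin{lem}\label{qi}
\leavevmode
\begin{enumerate}[$(1)$]
\item If $\xi,\xi'$ are quasi-independent on $E$, then so are $f(\xi),g(\xi')$ for all Borel maps $f,g$.
\item If $\xi,\xi'$ are quasi-independent on each of countably many events whose union has probability one, then they are quasi-independent.
\item If $\xi,\xi'$ are quasi-independent, then almost surely the conditional law of $\xi'$ given $\xi$ is absolutely continuous with respect to the law of $\xi'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), push the two reference measures forward. For (2), normalize the reference measures $\lambda_k,\lambda_k'$ of the $k$-th event and use $(\sum2^{-k}\lambda_k)\times(\sum2^{-k}\lambda_k')$. For (3), let $\rho(a,b)$ be the joint density with respect to $\lambda\times\lambda'$. The law of $\xi'$ has density $\rho'(b)=\int\rho(a,b)\,d\lambda(a)$, and $\rho=0$ a.e.\ on $\{\rho'=0\}$. So the joint law has a density with respect to $\lambda\times\mathrm{law}(\xi')$, and the conditional laws are obtained by normalizing its sections.
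\end{proof}

\section{Equilibrium measures for topological Markov shifts}\label{sec-shift}

\head{Topological Markov shift:} The set $\Sigma$ of two-sided paths $\omega=(\omega_i)_{i\in\Z}$ in a countable directed graph, with the left shift $\sigma$ and the metric $d(\omega,\omega')=e^{-\min\{|i|:\,\omega_i\ne\omega_i'\}}$. The \emph{past} of $\omega$ is $(\omega_i)_{i\le0}$, and its \emph{future} is $(\omega_i)_{i\ge0}$.

\medskip
Write $\phi_n=\phi+\dots+\phi\circ\sigma^{n-1}$. If $\phi$ is H\"older continuous, summing two geometric series gives a constant $C$, independent of $n$, such that
\begin{equation}\label{distortion}
|\phi_n(\omega)-\phi_n(\omega')|\le C\quad\text{whenever }\omega_i=\omega_i'\text{ for }0\le i<n.
\end{equation}

\begin{thm}\label{shift}
Let $\phi:\Sigma\to\R$ be bounded and H\"older continuous. Suppose that $h_\eta(\sigma)+\int\phi\,d\eta\le0$ for every $\sigma$--invariant probability measure $\eta$, with equality for $\eta=\nu$. Then the past and the future are quasi-independent under $\nu$.
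\end{thm}

\begin{proof}
By Lemma~\ref{qi}(2) it suffices to work on $\{\omega_0=a\}$, for a vertex $a$ such that this event has positive measure. By Poincar\'e recurrence we may restrict further to the set $\Sigma_a$ of paths with $\omega_0=a$ which visit $a$ infinitely often in both directions. Let $\nu_a=\nu(\cdot\,|\Sigma_a)$.

Cutting paths at their visits to $a$ identifies $\Sigma_a$ with $L^\Z$, where $L$ is the countable set of first return loops at $a$. The first return map $\sigma_a$ becomes the full shift. Let $\tau$ be the return time and $\psi=\phi_\tau$, so that $|\psi|\le\tau\sup|\phi|$.

A $\sigma_a$--invariant probability $\eta$ with $\int\tau\,d\eta<\infty$ is induced by a $\sigma$--invariant probability $\widehat\eta$ on $\bigcup_n\sigma^n\Sigma_a$. The formulas of Kac and Abramov \cite{Ab1} give
\begin{equation}\label{induced}
h_\eta(\sigma_a)+\int\psi\,d\eta=\Big(\int\tau\,d\eta\Big)\Big(h_{\widehat\eta}(\sigma)+\int\phi\,d\widehat\eta\Big)\le0.
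\end{equation}
Equality holds for $\nu_a$, because $\widehat{\nu}_a$ is $\nu$ conditioned on an invariant set and entropy is affine. Thus $h:=h_{\nu_a}(\sigma_a)=-\int\psi\,d\nu_a<\infty$.

Let $\gamma_n$ be the partition of $\Sigma_a$ according to the loops number $0,\dots,n-1$, and let $H_n=H_{\nu_a}(\gamma_n)\in[0,\infty]$.

\head{Claim:} \emph{$nh\le H_n\le nh+C$ for all $n\ge1$.}

\medskip
Let $\eta_n$ be the measure on $L^\Z$ for which the blocks of loops number $kn,\dots,kn+n-1$ ($k\in\Z$) are independent, each with the law it has under $\nu_a$. It is $\sigma_a^n$--invariant with entropy $H_n$. Hence $\eta=\frac1n\sum_{j<n}(\sigma_a^j)_*\eta_n$ is $\sigma_a$--invariant with entropy $H_n/n$, and $\int\tau\,d\eta=\int\tau\,d\nu_a<\infty$. The measures $\eta_n$ and $\nu_a$ agree on $\gamma_n$, and by \eqref{distortion} the function $\sum_{j<n}\psi\circ\sigma_a^j$ oscillates by at most $C$ on each atom of $\gamma_n$. Therefore
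\[
n\int\psi\,d\eta=\int\sum_{j<n}\psi\circ\sigma_a^j\,d\eta_n\ \ge\ n\int\psi\,d\nu_a-C=-nh-C.
\]
Substituting in \eqref{induced} gives $H_n\le nh+C$. In particular the generator $\gamma_1$ has finite entropy, so $h=\inf_nH_n/n$. This proves the claim.

\medskip
Let $\lambda$ be the product of the $\nu_a$--laws of the loops with negative index and of the loops with non-negative index. Let $g_n$ be the density of $\nu_a$ with respect to $\lambda$ on the partition according to the loops number $-n,\dots,n-1$. Then $(g_n)$ is a non-negative $\lambda$--martingale, and by the claim
\[
\int g_n\log g_n\,d\lambda=2H_n-H_{2n}\le2C.
\]
So $(g_n)$ is uniformly integrable, and its limit in $L^1(\lambda)$ is a density for $\nu_a$. The two halves of the loop sequence are therefore quasi-independent. They determine the past and the future respectively, and Lemma~\ref{qi}(1) applies.
\end{proof}

\section{The Pinsker factor}\label{sec-pinsker}

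In this section and the next, $\mu$ is an invariant measure on $M$ with weak product structure.

\subsection*{Review of general theory}
The \emph{Pinsker $\sigma$--algebra} of an automorphism $S$ consists of the sets $E$ with $h_\mu(S,\{E,E^c\})=0$. It contains all $S$--invariant sets. For a finite partition $\alpha$, let $\Tail(S,\alpha)=\bigcap_N\bigvee_{n\ge N}S^{-n}\alpha$. The following facts do not require ergodicity.

\begin{thm}[\cite{RS,Rok,Gur}]\label{rs}
The maps $T^c$, $c\ne0$, have the same Pinsker $\sigma$--algebra $\Pi$, and $\Pi$ is invariant under the flow. If finite partitions $\alpha_1\le\alpha_2\le\cdots$ generate the Borel $\sigma$--algebra, then $\Pi=\bigvee_k\Tail(T^c,\alpha_k)$ modulo $\mu$ for every $c\neq0$.
\end{thm}

We realize the Pinsker factor as follows. Take a Borel function $f:M\to[0,1]$ which generates $\Pi$ modulo $\mu$, and let $z(w)$ be the function $t\mapsto f(T^tw)$, viewed in the Polish space $L^1_{\rm loc}(\R)$. Then $z$ is Borel, and $z\circ T^t=R^t\circ z$ for the continuous flow $\{R^t\}$ of translations. The map $z$ generates $\Pi$ modulo $\mu$, because $\Pi$ is invariant and $\frac1\delta\int_0^\delta f\circ T^t\,dt\to f$ in $L^1(\mu)$ as $\delta\to0$. Put $m=z_*\mu$.

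\subsection*{Thin partitions}
Let $\alpha(w)$ denote the atom of $\alpha$ which contains $w$.

\head{Thin partition:} A finite Borel partition $\alpha$ of $M$ such that $\sum_{n\geq1}\mu(\partial_n\alpha)<\infty$, where $\partial_n\alpha=\{w:d(w,M\setminus\alpha(w))<n^{-2}\}$.

\medskip
For each $p\in M$, Fubini's theorem gives
\[
\int_0^\infty\sum_{n\ge1}\mu\{w:|d(w,p)-\varrho|\le n^{-2}\}\,d\varrho\le\sum_{n\ge1}2n^{-2}<\infty.
\]
So for a.e.\ $\varrho$ the ball $B(p,\varrho)$ and its complement form a thin partition. Choose a countable base of the topology made of such balls, and let $\alpha_k$ be generated by the first $k$ of them. These partitions are thin, they increase, and they generate the Borel $\sigma$--algebra.

\subsection*{A random time shift}
Fix $c,\delta>0$, and put $S=T^c$. The past and future \emph{names} of $w$ for a partition $\alpha$ are $\alpha^\pm(w)=(\alpha(S^{\pm n}w))_{n\ge0}$.

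\begin{lem}\label{key}
Let $x$ have law $\mu$, let $U$ be uniform on $[0,\delta]$ and independent of $x$, and let $y=T^Ux$. For every thin partition $\alpha$, the variables $(z(x),\alpha^-(x))$ and $(z(y),\alpha^+(y))$ are quasi-independent.
\end{lem}

\begin{proof}
The statement depends only on the law of $(x,U)$, so we may choose a realization. Take $x_0,p,q,s^\pm$ from the definition of weak product structure. Take $U,V$ uniform on $[0,\delta]$, independent of these and of each other. Put
\[
x=T^Vx_0,\qquad y=T^Ux,\qquad x^-=T^{V+s^-}p,\qquad y^+=T^{V+U+s^+}q.
\]
Then $x$ and $y$ have law $\mu$, $U$ is independent of $x$, and almost surely $x\in W^{su}(x^-)$ and $y\in W^{ss}(y^+)$.

Given $(p,q,s^-,s^+)$, the pair $(V+s^-,V+U+s^+)$ has a density on $\R^2$. Since $p,q$ are quasi-independent and Lebesgue measure on $\R$ is equivalent to a finite measure, $(p,V+s^-)$ and $(q,V+U+s^+)$ are quasi-independent. By Lemma~\ref{qi}(1), \emph{$x^-$ and $y^+$ are quasi-independent}.

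Almost surely, for all large $n$ we have $d(S^ny,S^ny^+)<n^{-2}$ and, by the Borel--Cantelli lemma, $S^ny\notin\partial_n\alpha$. So $\alpha^+(y)$ and $\alpha^+(y^+)$ differ in finitely many places. The same holds for $\alpha^-(x)$ and $\alpha^-(x^-)$.

Applied to $\alpha_k$, this shows that $1_E(y)=1_E(y^+)$ almost surely for every $E\in\Tail(S,\alpha_k)$. By Theorem~\ref{rs}, $z(y)$ is almost surely a Borel function of $y^+$. Using $S^{-1}$, we see in the same way that $z(x)$ is almost surely a Borel function of $x^-$.

Now fix $N$ and two words of length $N$. Consider the event that $\alpha^-(x)$ and $\alpha^+(y)$ begin with these words, and continue from then on as $\alpha^-(x^-)$ and $\alpha^+(y^+)$ respectively. On this event the two variables in the statement are functions of $x^-$ and of $y^+$. Countably many such events cover almost everything, so Lemma~\ref{qi}(1),(2) finishes the proof.
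\end{proof}

\subsection*{The Pinsker factor is a countable union of orbits}

\begin{thm}\label{pinsker}
The measure $m$ is carried by finitely or countably many fixed points and periodic orbits of $\{R^t\}$. Their preimages under $z$ are the ergodic components of $\mu$.
\end{thm}

\begin{proof}
By Lemma~\ref{key}, $z(x)$ and $z(y)=R^Uz(x)$ are quasi-independent, and both have law $m$. By Lemma~\ref{qi}(3), for $m$--a.e.\ $\zeta$ the law of $R^U\zeta$ is absolutely continuous with respect to $m$. That law is carried by the orbit of $\zeta$, so this orbit has positive $m$--measure. Hence countably many orbits of positive measure carry $m$.

Such an orbit is fixed or periodic, since otherwise it would be the disjoint union of the sets $\{R^t\zeta:n\le t<n+1\}$, $n\in\Z$, which have equal measure. On each of these orbits $m$ is a multiple of Haar measure, and so is ergodic. The last assertion follows, because every flow invariant set belongs to $\Pi$.
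\end{proof}

\section{The Bernoulli property}\label{sec-bernoulli}

\subsection*{Review of general theory}
Fix an automorphism $S$ and a finite partition $\alpha$.

\head{$\dbar$--distance:} For probability measures $\eta,\eta'$, not necessarily invariant, $\dbar_n(\eta,\eta')$ is the infimum of
\[
\E\Big[\tfrac1n\#\{1\le i\le n:\alpha(S^iw)\ne\alpha(S^iw')\}\Big]
\]
over random pairs $(w,w')$ with marginals $\eta,\eta'$. It is a pseudo-metric bounded by one.

\head{Very weak Bernoulli partition:} Let $\eta$ be $S$--invariant and ergodic, and let $\eta_w^-$ be its conditional measures given $\alpha^-$. The partition $\alpha$ is \emph{very weak Bernoulli} for $\eta$ if $\inf_n\int\dbar_n(\eta^-_w,\eta)\,d\eta(w)=0$.

\begin{thm}[Ornstein \cite{Or1,Or2}; see also \cite{Shi}]\label{ornstein}
An ergodic automorphism of a Lebesgue space which has an increasing generating sequence of very weak Bernoulli partitions is Bernoulli. A Bernoulli automorphism of finite positive entropy is, for any $c>0$, the time--$c$ map of a Bernoulli flow.
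\end{thm}

\subsection*{Very weak Bernoulli partitions}
Suppose now that $\mu$ is ergodic. By Theorem~\ref{pinsker}, $m$ is carried by one orbit. Let $c$ be its least period, with $c=1$ if it is a fixed point, and put $S=T^c$. Let $\mu_\zeta$ be the conditional measures of $\mu$ given $z=\zeta$. Since $z\circ S=z$ a.e.\ and all $S$--invariant sets lie in $\Pi$, the $\mu_\zeta$ are the ergodic components of $\mu$ for $S$.

\begin{lem}\label{vwb}
Every thin partition $\alpha$ is very weak Bernoulli for $(S,\mu_\zeta)$, for $m$--a.e.\ $\zeta$.
\end{lem}

\begin{proof}
Let $\mu_w^-$ be the conditional measures of $\mu$ given $(z,\alpha^-)$. For a.e.\ $\zeta$, they are also the conditional measures of $\mu_\zeta$ given $\alpha^-$. By Fatou's lemma it suffices to show that
\begin{equation}\label{goal}
\lim_{n\to\infty}\int\dbar_n(\mu^-_w,\mu_{z(w)})\,d\mu(w)=0.
\end{equation}
Fix $\delta>0$, and for a measure $\eta$ on $M$ put $K\eta=\frac1\delta\int_0^\delta T^u_*\eta\,du$.

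\head{Step 1.} \emph{For $\mu$--a.e.\ $w$, $\dbar_n(K\mu_w^-,K\mu_{z(w)})\to0$ as $n\to\infty$.}

\medskip
In the notation of Lemma~\ref{key}, $K\mu^-_x$ is the conditional law of $y$ given $(z(x),\alpha^-(x))$, and $K\mu_{z(x)}$ is its conditional law given $z(x)$. Let $\mathcal G$ be the $\sigma$--algebra generated by $(z,\alpha^+)$. By Lemmas~\ref{key} and~\ref{qi}, for a.e.\ $w$ both $K\mu^-_w$ and $K\mu_{z(w)}$ are absolutely continuous with respect to $\mu$ on $\mathcal G$. Let $f_w\in L^1(\mathcal G,\mu)$ be the difference of their densities.

The two measures have the same image under $z$, namely the law of $R^Uz(w)$. Therefore $\E_\mu(f_w|\Pi)=0$. Since $\Tail(S,\alpha)\subset\Pi$, the reverse martingale theorem gives
\[
\varepsilon_N:=\Big\|\E_\mu\Big(f_w\,\Big|\bigvee_{i\ge N}S^{-i}\alpha\Big)\Big\|_{1}\xrightarrow[N\to\infty]{}0.
\]
The number $\varepsilon_N$ is the total variation norm of the difference of the two measures on $\bigvee_{i\ge N}S^{-i}\alpha$. So they can be coupled in such a way that, with probability at least $1-\varepsilon_N$, the names agree at all times $i\ge N$. Hence $\dbar_n(K\mu_w^-,K\mu_{z(w)})\le N/n+\varepsilon_N$ for all $n$ and $N$, which proves Step 1.

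\head{Step 2.} \emph{Removing the time shift.}

\medskip
Let $e_\delta(w)=\frac1\delta\Leb\{u\in[0,\delta]:\alpha(T^uw)\ne\alpha(w)\}$. Couple a point of law $\eta$ with its image under $T^U$. Since $T^U$ commutes with $S$, this gives
\[
\dbar_n(\eta,K\eta)\le\frac1n\sum_{i=1}^n\int e_\delta\circ S^i\,d\eta .
\]
Apply this to $\eta=\mu_w^-$ and to $\eta=\mu_{z(w)}$, and integrate in $w$. Both families average to the invariant measure $\mu$. So the triangle inequality, Step 1 and bounded convergence give
\[
\limsup_{n\to\infty}\int\dbar_n(\mu^-_w,\mu_{z(w)})\,d\mu(w)\le2\int e_\delta\,d\mu .
\]
As $\alpha$ is thin, a.e.\ point is interior to its atom, so $\int e_\delta\,d\mu\to0$ as $\delta\to0$. This proves \eqref{goal}.
\end{proof}

\subsection*{Proof of Theorem~\ref{criterion}}
By Theorem~\ref{pinsker}, $\mu$ is a countable convex combination of ergodic measures $\mu(\cdot\,|E)$ with $\mu(E)>0$. Each of them has weak product structure, as one sees by conditioning on $\{x_0\in E\}$. So assume that $\mu$ is ergodic with positive entropy. By Lemma~\ref{vwb} for the partitions $\alpha_k$ and by Theorem~\ref{ornstein}, $(S,\mu_\zeta)$ is Bernoulli for a.e.\ $\zeta$.

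If $m$ is a point mass, then $S=T^1$ and $\mu_\zeta=\mu$, so the flow is Bernoulli.

Otherwise $m$ is Haar measure on an orbit of least period $c$. By uniqueness of conditional measures and Fubini's theorem, we can choose $\zeta$ on this orbit such that $(S,\mu_\zeta)$ is Bernoulli and $T^t_*\mu_\zeta=\mu_{R^t\zeta}$ for a.e.\ $t$. Then $\mu=\frac1c\int_0^cT^t_*\mu_\zeta\,dt$, and $(S,\mu_\zeta)$ has entropy $c\,h_\mu(T^1)\in(0,\infty)$. Take a Bernoulli flow $\{B^t\}$ on $(z^{-1}(\zeta),\mu_\zeta)$ with $B^c=S$. As in \cite[Lemma 4.8]{LLS}, we untwist the suspension by the map
\[
\Psi:z^{-1}(\zeta)\times\R/c\Z\to M,\qquad \Psi(w,t)=T^tB^{-t}w .
\]
It is well defined because $B^c=T^c$. It maps the slice at $t$, with the measure $\mu_\zeta$, isomorphically onto $(z^{-1}(R^t\zeta),T^t_*\mu_\zeta)$, and these fibres are disjoint. So it is an isomorphism from $\mu_\zeta\times\text{Haar}$ to $\mu$. Finally $\Psi(B^sw,t+s)=T^s\Psi(w,t)$, so the flow is isomorphic to the product of $\{B^t\}$ with the translation flow on $\R/c\Z$. \qed

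\bigskip
\noindent{\bf\large Part 2. Flows in Dimension Three}

\section{Proof of Theorem~\ref{main}}\label{sec-main}

Let $M$, $X$ and $F$ be as in Theorem~\ref{main}.

\subsection*{The coding}
Given $\chi>0$, an invariant measure is \emph{$\chi$--hyperbolic} if at almost every point one Lyapunov exponent is larger than $\chi$ and one is smaller than $-\chi$. The third exponent, in the flow direction, is zero.

Let $\Sigma$ be a topological Markov shift, and let $r:\Sigma\to(0,\infty)$ be bounded away from zero and infinity. Denote by $\{\sigma_r^t\}$ the suspension flow on $\Sigma_r=\{(\omega,t):0\le t<r(\omega)\}$. Its invariant probability measures are the normalized measures $\eta_r=(\eta\times dt)/\int r\,d\eta$, where $\eta$ is a $\sigma$--invariant probability. All of them are carried by the invariant set $\Sigma_r^\#$ of pairs $(\omega,t)$ such that some vertex recurs infinitely often in the past of $\omega$, and some vertex recurs infinitely often in its future.

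\begin{thm}[{Lima and Sarig \cite[Theorem 1.3]{LS}}]\label{coding}
Let $\mu$ be a $\chi$--hyperbolic measure, ergodic or not. There are $\Sigma$ and $r$ as above, with $r$ H\"older continuous, and a H\"older continuous map $\pi:\Sigma\to M$, such that $\pi_r(\omega,t):=T^t\pi(\omega)$ satisfies:
\begin{enumerate}[$(1)$]
\item $\pi_r\circ\sigma_r^t=T^t\circ\pi_r$ for all $t$; in particular $\pi(\sigma\omega)=T^{r(\omega)}\pi(\omega)$.
\item The restriction of $\pi_r$ to $\Sigma_r^\#$ is finite-to-one, and its image has full $\mu$--measure.
\end{enumerate}
\end{thm}

\subsection*{Weak product structure of equilibrium measures}

\begin{lem}\label{wps}
Every $\chi$--hyperbolic equilibrium measure $\mu$ of $F$ has weak product structure.
\end{lem}

\begin{proof}
Apply Theorem~\ref{coding}. Lift $\mu$ to $\Sigma_r^\#$ by giving equal weights to the points of each fibre of $\pi_r$; this is measurable by the Lusin--Novikov theorem. The flow maps fibres bijectively onto fibres, so the lift is invariant. It therefore equals $\nu_r$ for some $\sigma$--invariant probability $\nu$.

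The function $\phi(\omega)=\int_0^{r(\omega)}[F(T^t\pi\omega)-P(F)]\,dt$ is bounded and H\"older continuous. Let $\eta$ be any $\sigma$--invariant probability, and let $\bar\eta=(\pi_r)_*\eta_r$. Finite-to-one factor maps preserve entropy, so Abramov's formula for flows \cite{Ab2} gives
\[
h_\eta(\sigma)+\int\phi\,d\eta=\Big(\int r\,d\eta\Big)\Big(h_{\bar\eta}(T^1)+\int F\,d\bar\eta-P(F)\Big)\le0,
\]
with equality for $\eta=\nu$. By Theorem~\ref{shift}, the past and the future are quasi-independent under $\nu$.

Let $(\omega,t)$ have law $\nu_r$. Then $x_0=T^t\pi(\omega)$ has law $\mu$, and the law of $\omega$ is equivalent to $\nu$. For each vertex $a$ in use, fix a reference path which is at $a$ at time zero. Let $\omega^-$ have the past of $\omega$ and the future of the reference path of $\omega_0$. Let $\omega^+$ have the future of $\omega$ and the past of that reference path. By Lemma~\ref{qi}(1), $p=\pi(\omega^-)$ and $q=\pi(\omega^+)$ are quasi-independent.

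We have $d(\sigma^n\omega,\sigma^n\omega^+)\le e^{-n}$ for $n\ge0$. So $r_n(\omega^+)-r_n(\omega)$ converges exponentially fast to a limit $s$, which is a Borel function of $\omega$. Consequently
\[
d\big(T^{r_n(\omega)}\pi\omega,\,T^{r_n(\omega)+s}q\big)\le d(\pi\sigma^n\omega,\pi\sigma^n\omega^+)+\|X\|_\infty\,|r_n(\omega)+s-r_n(\omega^+)|
\]
tends to zero exponentially fast. The times $r_n(\omega)$ have bounded gaps, and the maps $T^u$ are uniformly Lipschitz for bounded $u$. Hence $\pi(\omega)\in W^{ss}(T^sq)$, and so $x_0\in W^{ss}(T^{s^+}q)$ with $s^+=t+s$. The same argument for $\sigma^{-1}$ gives $s^-$ with $x_0\in W^{su}(T^{s^-}p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal E_\chi$ be the set of ergodic equilibrium measures of $F$ with entropy larger than $\chi>0$. It is a Borel set of measures, since ergodicity is a Borel condition and entropy is a Borel function of the measure. Ruelle's inequality \cite{Rue} bounds the entropy by the sum of the positive exponents. Applied to $T^1$ and $T^{-1}$, it shows that every element of $\mathcal E_\chi$ is $\chi$--hyperbolic, because $\dim M=3$ and one exponent vanishes.

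Let $Q$ be any Borel probability measure on $\mathcal E_\chi$. The entropy of a measure is the average of the entropies of its ergodic components. So $\mu=\int\eta\,dQ(\eta)$ is a $\chi$--hyperbolic equilibrium measure, with ergodic decomposition $Q$. By Lemma~\ref{wps} and Theorem~\ref{criterion}, $Q$ is purely atomic and its atoms are Bernoulli up to a period.

Taking for $Q$ a point mass shows that every element of $\mathcal E_\chi$ is Bernoulli up to a period. An uncountable Borel set carries a non-atomic probability measure, so $\mathcal E_\chi$ is at most countable. The first assertion follows by taking $\chi=1/k$, $k\geq 1$. The second follows from the first, since almost every ergodic component of an equilibrium measure is an equilibrium measure.
\end{proof}

\end{document}
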